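\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nn}[1]{\|#1\|_{nT}}
\newcommand{\kf}[1]{\|#1\|_{(R)}}
\newcommand{\bPC}{\widehat\beta_{\rm PC}}
\newcommand{\bIFE}{\widehat\beta_{\rm IFE}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Factor-Augmented Panel Regressions without Smoothness:\\ Exact Conditions for Consistency and a Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
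\maketitle

\begin{abstract}
\noindent
Juodis and Weidner (2026) show that the principal components (PC) and interactive fixed effects (IFE) estimators converge to a variance-weighted treatment effect if conditional means are smooth and the number of factors $R$ grows slowly. We give a necessary and sufficient condition for this conclusion that involves no smoothness and only second moments. For shocks that are mixing at any rate, the condition is $R\to\infty$ and $R/\min(n,T)\to0$. We then show that approximation bias need not prevent inference. If the conditional means have summable singular values and serial dependence is weak, then for suitable $R$ the uncorrected PC estimator is asymptotically normal and correctly centered at rate $\sqrt{\min(n,T)}$. The IFE estimator attains the same rate, but its limit can be non-normal.
\end{abstract}

\section{Introduction}

Applied researchers often control for unobserved heterogeneity in a panel of $n$ units and $T$ periods by including $R$ estimated factors in a linear regression. The principal components (PC) estimator of Greenaway-McGrevy, Han and Sul (2012) and the interactive fixed effects (IFE) estimator of Bai (2009) are the leading examples. Both were designed for a model with a common slope and finitely many factors. Juodis and Weidner (2026), henceforth JW, ask what they estimate without that model. Their main result, Theorem~3, shows that both converge to a variance-weighted average $\beta^*$ of heterogeneous effects, in the sense of Angrist (1998). It assumes unit and time effects of finite dimensions $d_U$ and $d_V$, conditional means with more than $\max(d_U,d_V)/2$ derivatives, uniformly bounded conditional fourth moments, summable mixing coefficients, and
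\begin{equation}\label{eq:JWrange}
R\to\infty,\qquad R=o\big(\min\{\sqrt T,\sqrt n/(\log T)^2\}\big).
\end{equation}
JW also argue that approximation bias dominates the distribution of both estimators.

This paper first determines exactly when consistency holds. The conditional means can be arbitrary square-integrable functions of effects that are merely stationary and ergodic. For shocks that are mixing at any rate, both estimators are consistent for all such data generating processes (DGPs) if and only if
\begin{equation}\label{eq:range}
R\to\infty,\qquad R=o(\min\{n,T\}).
\end{equation}
We also find the exact condition for arbitrary stationary shocks. The whole range \eqref{eq:range} is available precisely when every bounded function of the shocks has a spectral density.

Second, we derive limit distributions. Suppose that the conditional means have summable singular values. On compact domains this follows from the degree of smoothness that JW assume. Under stronger conditions on serial dependence than theirs, and for suitable $R$, the PC estimator is first-order equivalent to the infeasible estimator that knows the conditional means. This holds for every relative size of $n$ and $T$, even if the outcome has factors that are absent from the regressor, and it yields a simple confidence interval. The IFE estimator also converges at rate $\sqrt{\min(n,T)}$. It has the same limit under a spanning condition, and we show that without that condition its limit need not be normal.

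The closest earlier work besides JW is Freeman and Weidner (2023), who introduced the growing-rank analysis of IFE on which our consistency proof builds. Chatterjee (2015) showed that singular value thresholding recovers a merely measurable graphon from bounded independent observations, and Fern\'andez-Val, Freeman and Weidner (2021) use low-rank approximations in nonseparable panels. Freeman and Kristensen (2026b) prove consistency of low-rank sieve estimators under high-level conditions, and note that a parameter count calls for $R=o(\min\{n,T\})$. For models with a common slope, Beyhum and Mugnier (2024), Freeman and Kristensen (2026a) and Chen and Freeman (2026) construct other estimators that permit $\sqrt{nT}$ inference. With random slopes and finitely many factors, $\sqrt n$ asymptotics appear in Pesaran (2006) and Cui, Hayakawa, Nagata and Yamagata (2023). Bounding a bias by a nuclear norm times a spectral norm is a device used by Armstrong, Weidner and Zeleneev (2022). It gives us the rate. Centering the limit requires a new delocalization result, Lemma~\ref{lem:deloc}. Its proof uses the standard leave-one-out resolvent method; see Bai and Silverstein (2010) and, for non-centered matrices, Hachem, Loubaton, Najim and Vallet (2013).

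Section~\ref{sec:setup} describes the estimand and Section~\ref{sec:results} states the results. Section~\ref{sec:disc} discusses inference and additional regressors, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\emph{Notation.} Let $m=\min(n,T)$ and $M=\max(n,T)$. Limits are taken along a sequence $(n,T,R)$ with $m\to\infty$ and $1\le R<m$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $s_r(A)$ for the $r$th largest singular value. For $n\times T$ matrices, $\langle A,B\rangle=\tr(A'B)/(nT)$ and $\nn A=\langle A,A\rangle^{1/2}$. The rank-$R$ truncated singular value decomposition of $A$ is $A_R$, and $\widetilde A=A-A_R$.

\section{Variance-weighted average treatment effects}\label{sec:setup}

As in JW, a scalar outcome and a scalar regressor are generated by
\[
Z_{it}=(Y_{it},X_{it})'=g(U_i,V_t,\varepsilon_{it})
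\]
for a measurable function $g$. The unobserved arguments take values in arbitrary measurable spaces and have marginal laws $P_U$, $P_V$ and $P_\varepsilon$.

\begin{assumption}\label{as:1}
\begin{enumerate}[(i)]
\item $U=(U_i)$, $V=(V_t)$ and $(\varepsilon_{it})$ are mutually independent. $U$ and $V$ are strictly stationary and ergodic.
\item The series $(\varepsilon_{it}:t\in\mathbb Z)$ are strictly stationary and i.i.d.\ across $i$.
\item $\EE\|Z_{it}\|^2<\infty$ and $c_X:=\EE[\Var(X_{it}\mid U_i,V_t)]>0$.
\end{enumerate}
\end{assumption}

This is weaker than the conditions of JW.\footnote{JW do not list independence of $U$ and $V$, but their low-rank approximation argument uses it.} The conditional variance may vanish on a set of positive probability. Moreover, $V_t$ and $\varepsilon_{it}$ may be entire histories of shocks. Stationary dynamic models with $X_{it}=Y_{i,t-1}$, which JW exclude, are therefore covered.

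Let $X_{it}^\parallel=h_X(U_i,V_t)=\EE(X_{it}\mid U_i,V_t)$ and $X^\perp_{it}=X_{it}-X_{it}^\parallel$. The estimand is
\[
\beta^*=\frac{\EE(Y_{it}X^\perp_{it})}{c_X}
=\EE\left[\frac{\Var(X_{it}\mid U_i,V_t)}{c_X}\,\beta_{it}\right],
\qquad
\beta_{it}=\frac{\Cov(Y_{it},X_{it}\mid U_i,V_t)}{\Var(X_{it}\mid U_i,V_t)},
\]
where cells with zero variance receive zero weight. Put $E_{it}=Y_{it}-\beta^*X_{it}$, and define $E^\parallel_{it}=h_E(U_i,V_t)$ and $E^\perp_{it}$ in the same way. Then $\EE(X^\perp_{it}E_{it})=\EE(X^\perp_{it}E^\perp_{it})=0$. Dropping the indices gives the corresponding $n\times T$ matrices.

\section{Results for two-way unobserved heterogeneity}\label{sec:results}

\subsection{Consistency}\label{ssec:cons}

The two estimators are
\[
\bPC=\frac{\langle Y,\widetilde X\rangle}{\nn{\widetilde X}^2},\qquad
\bIFE\in\operatorname*{argmin}_{\beta\in\mathbb R}Q(\beta),\qquad
Q(\beta)=\min_{\rank G\le R}\nn{Y-\beta X-G}^2 .
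\]
Statements about $\bIFE$ apply to every minimizer.

For a bounded measurable function $e$ with $\EE e(\varepsilon_{11})=0$, let $\Gamma_T(e)$ be the covariance matrix of $(e(\varepsilon_{11}),\dots,e(\varepsilon_{1T}))$. Let $\kappa_{T,R}(e)$ be the sum of its $R$ largest eigenvalues divided by $T$. The relevant condition is
\begin{equation}\tag{R}\label{eq:R}
R\to\infty,\qquad R/m\to0,\qquad \kappa_{T,R}(e)\to0\ \text{ for every such }e .
\end{equation}
The last part says that $R$ factors cannot explain a positive share of the variance of a pure shock.

\begin{theorem}[\bf Consistency]\label{thm:cons}
Under Assumption~\ref{as:1} and \eqref{eq:R},
\[
\bPC=\beta^*+o_P(1),\qquad \bIFE=\beta^*+o_P(1).
\]
If two sequences $\underline R\le\overline R$ satisfy \eqref{eq:R}, the convergence is uniform over $\underline R\le R\le\overline R$.
\end{theorem}

The uniformity covers data-driven choices of $R$ within the range. The proof measures the noise by the energy of its $R$ leading singular values. Unlike the spectral norm used by JW, this quantity changes little when the entries change little in mean square. It is therefore enough to treat very simple functions $g$.

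\begin{theorem}[\bf Necessity]\label{thm:nec}
Let $U_i$ and $V_t$ be i.i.d.\ uniform on $[0,1]$. Let $\varepsilon_{it}=(\xi_{it},\nu_{it})$, where $\xi$ has any law allowed by Assumption~\ref{as:1}(ii), and the $\nu_{it}$ are i.i.d.\ standard normal and independent of $\xi$. If \eqref{eq:R} fails, then there is a function $g$ for which neither estimator is consistent for $\beta^*$. It can be chosen with infinitely differentiable $h_X$ and $h_E$, with $\sup_{u,v}\EE\|g(u,v,\varepsilon_{11})\|^4<\infty$, and with $\Var(X_{it}\mid U_i,V_t)\ge1$.
\end{theorem}

The component $\nu$ supplies variation in the regressor that keeps the estimators well defined. When $R$ is proportional to $m$, the failure has a simple cause. The estimated factors absorb the units with the most variable regressor, and these are the units with the largest weight in $\beta^*$.

\begin{proposition}[\bf Serial dependence]\label{prop:spec}
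Let Assumption~\ref{as:1}(ii) hold.
\begin{enumerate}[(a)]
\item $\kappa_{T,R}(e)\to0$ for all sequences with $R/T\to0$ if and only if the series $e(\varepsilon_{1t})$ has a spectral density.
\item This is the case for every $e$ if $(\varepsilon_{1t})$ is $\alpha$-mixing at any rate, or if $\varepsilon_{1t}$ is a fixed measurable function of current and past i.i.d.\ innovations.
\end{enumerate}
\end{proposition}

Under either condition in (b), \eqref{eq:R} reduces to \eqref{eq:range}. Theorem~\ref{thm:cons} thus contains Theorem~3 of JW and extends \eqref{eq:JWrange} to \eqref{eq:range}. Theorem~\ref{thm:nec} with constant $\xi$ shows that no other sequence $R$ works, even if all their remaining assumptions are kept.

\subsection{Asymptotic distribution}\label{ssec:clt}

Each $h\in\{h_X,h_E\}$ has a singular value decomposition
\[
h(u,v)=\sum_r\sigma_r(h)\,\phi_r(u)\,\psi_r(v)
\]
in $L^2(P_U\otimes P_V)$, in which we keep only the terms with $\sigma_r(h)>0$. Let $\mathcal U_X$ and $\mathcal V_X$ be the closed spans of the $\phi_r$ and the $\psi_r$ for $h_X$. Define $\mathcal U_E$ and $\mathcal V_E$ likewise.

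\begin{assumption}\label{as:2}
\begin{enumerate}[(i)]
\item The $U_i$ are i.i.d., and $V$ is $\rho$-mixing with summable coefficients.
\item $\sup_{u,v}\EE\|g(u,v,\varepsilon_{it})\|^4<\infty$. The shock $\varepsilon_{it}$ is a fixed measurable function of $(\eta_{it},\eta_{i,t-1},\dots)$, where the $\eta_{it}$ are i.i.d.\ and independent of $(U,V)$. For a nonincreasing summable sequence $\delta_k$,
\[
\sup_{u,v}\big\|g(u,v,\varepsilon_{it})-\EE[g(u,v,\varepsilon_{it})\mid\eta_{it},\dots,\eta_{i,t-k}]\big\|_{L^4}\le\delta_k .
\]
\item $\sum_r[\sigma_r(h_X)+\sigma_r(h_E)]<\infty$.
\item $R\to\infty$, $R=o(\sqrt m)$, and $\sum_{r>R/4}[\sigma_r(h_X)^2+\sigma_r(h_E)^2]=O(R/m)$.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) are standard forms of weak dependence, and they are not implied by the mixing conditions of JW. Condition (iii) gives $\sum_{r>J}\sigma_r^2=o(1/J)$, so a sequence satisfying (iv) always exists.

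To relate (iii) and (iv) to smoothness, let $U_i\in[0,1]^d$ and suppose that $h(\cdot,v)$ has H\"older norm of order $s$ bounded uniformly in $v$. Taylor approximation on a grid of order $J$ cubes gives $\sum_{r>J}\sigma_r^2=O(J^{-2s/d})$, and hence $\sigma_r=O(r^{-1/2-s/d})$. If $s>d/2$, then (iii) holds, and (iv) holds whenever $m^{d/(2s+d)}\lesssim R=o(\sqrt m)$. The choice $R=\lfloor\sqrt m/\log m\rfloor$ works for every such $s$. The same argument applies to $V_t$, so smoothness in one argument is enough.

Define
\[
\zeta(U_i,V_t)=\Var(X_{it}\mid U_i,V_t)\,(\beta_{it}-\beta^*),\qquad
\zeta_1(u)=\int\zeta(u,\cdot)\,dP_V,\qquad \zeta_2(v)=\int\zeta(\cdot,v)\,dP_U,
\]
and
\[
S_{nT}=\frac1{c_X}\left[\frac1n\sum_{i=1}^n\zeta_1(U_i)+\frac1T\sum_{t=1}^T\zeta_2(V_t)\right].
\]

\begin{theorem}[\bf Asymptotic distribution]\label{thm:clt}
Let Assumptions~\ref{as:1} and \ref{as:2} hold.
\begin{enumerate}[(a)]
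\item $\bPC-\beta^*=S_{nT}+o_P(m^{-1/2})$.
\item $\bIFE-\beta^*=O_P(m^{-1/2})$. If $\mathcal U_X\subset\mathcal U_E$ or $\mathcal V_X\subset\mathcal V_E$, then $\bIFE-\beta^*=S_{nT}+o_P(m^{-1/2})$.
\item If $m/n\to c_1$ and $m/T\to c_2$, then $\sqrt m\,S_{nT}\to_d N(0,\omega^2)$, where
\[
\omega^2=\frac1{c_X^2}\Big[c_1\Var\zeta_1(U_1)+c_2\sum_{k\in\mathbb Z}\Cov\big(\zeta_2(V_0),\zeta_2(V_k)\big)\Big].
\]
\end{enumerate}
\end{theorem}

The term $S_{nT}$ is also the leading term in the infeasible regression of $E^\perp$ on $X^\perp$. Its form is familiar from two-way clustering (Menzel, 2021; Chiang, Hansen and Sasaki, 2024). For comparison, suppose that the singular values of both kernels decay like $r^{-a}$. Theorem~5 of JW requires $a>3/2$ and bounds the IFE error by $m^{-(2a-3)/(4a-2)}$, up to logarithms. Theorem~\ref{thm:clt} gives $m^{-1/2}$ for every $a>1$.

The spanning condition in (b) cannot be dropped.

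\begin{proposition}[\bf A non-normal limit for IFE]\label{prop:ife}
Let $X_{it}=1+\nu_{it}$ and $Y_{it}=U_i\nu_{it}$, with i.i.d.\ standard normal $\nu_{it}$ and independent random signs $U_i$. Let $n=T$, $R\to\infty$ and $R=o(\sqrt n)$. Then Assumptions~\ref{as:1} and \ref{as:2} hold, $\beta^*=0$, and $\sqrt n\,\bPC\to_dZ\sim N(0,1)$. However,
\[
\sqrt n\,\bIFE\to_d\operatorname*{argmin}_{\vartheta\in\mathbb R}\big\{(\vartheta-Z)^2+\pi(\vartheta)\big\},\qquad
\pi(\vartheta)=\begin{cases}\vartheta^2,&|\vartheta|\le1,\\ 2-\vartheta^{-2},&|\vartheta|>1.\end{cases}
\]
This limit is unbounded and has no mass on $1<|\vartheta|<3^{1/4}$, so it is not normal.
\end{proposition}

An error of order $m^{-1/2}$ in the slope adds to the residual a multiple of $X^\parallel$ that has the same spectral size as the noise. The estimated factors absorb this term when it exceeds a threshold, but not otherwise.

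\section{Discussion and Extensions}\label{sec:disc}

\subsection{Inference}\label{ssec:inf}

The method of Ibragimov and M\"uller (2010) avoids estimating $\omega$. Fix $B\ge2$. Form $B$ disjoint groups of $\lfloor n/B\rfloor$ units and $B$ consecutive blocks of $\lfloor T/B\rfloor$ periods. Let $\widehat\beta_j$ be the PC estimator with $R$ factors computed from group $j$ and block $j$. Write $\bar\beta$ and $\widehat s^{\,2}$ for the sample mean and variance of $\widehat\beta_1,\dots,\widehat\beta_B$.

\begin{corollary}[\bf Confidence interval]\label{cor:ci}
Under the conditions of Theorem~\ref{thm:clt}(c), if $\omega>0$, then $\sqrt B(\bar\beta-\beta^*)/\widehat s$ converges in distribution to Student's $t$ with $B-1$ degrees of freedom.
\end{corollary}

These results hold for each fixed DGP, and we make no claim of uniformity over DGPs. If $\omega=0$, as with a common slope, we obtain only that the PC error is $o_P(m^{-1/2})$. The simulations in JW use $R=\lfloor3n^{3/8}\rfloor$, which exceeds $\sqrt m$ at all of their sample sizes, so they say little about the regime of Assumption~\ref{as:2}(iv).

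\subsection{Additional regressors}

Theorem~\ref{thm:cons} extends to any fixed number of regressors if $\EE(X^\perp_{it}X^{\perp\prime}_{it})$ is nonsingular. In the proof, $\theta X$ is replaced by a linear combination of the regressor matrices. The limit is $[\EE(X^\perp_{it}X^{\perp\prime}_{it})]^{-1}\EE(X^\perp_{it}Y_{it})$, whose components are subject to the contamination discussed by JW.

\section{Conclusions}\label{sec:concl}

The variance-weighted interpretation of the PC and IFE estimators does not depend on smoothness, dimension or higher moments. Condition \eqref{eq:R} is necessary and sufficient for it. Summable singular values deliver a correctly centered normal limit for the PC estimator, whereas the IFE estimator can have a non-normal limit. Unlike \eqref{eq:R}, Assumption~\ref{as:2} has only been shown to be sufficient.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
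\item Angrist, J. D. (1998). Estimating the labor market impact of voluntary military service using social security data on military applicants. \emph{Econometrica} 66, 249--288.
\item Armstrong, T. B., M. Weidner and A. Zeleneev (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.
\item Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77, 1229--1279.
\item Bai, Z. and J. W. Silverstein (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\item Benaych-Georges, F. and R. R. Nadakuditi (2012). The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111, 120--135.
\item Beyhum, J. and M. Mugnier (2024). Inference after discretizing unobserved heterogeneity. Working paper.
\item Chatterjee, S. (2015). Matrix estimation by universal singular value thresholding. \emph{Ann. Statist.} 43, 177--214.
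\item Chen, K. and H. Freeman (2026). Linear regression with common unobserved heterogeneity. arXiv:2610.25589.
\item Chiang, H. D., B. E. Hansen and Y. Sasaki (2024). Standard errors for two-way clustering with serially correlated time effects. \emph{Rev. Econ. Stat.}
\item Cui, G., K. Hayakawa, S. Nagata and T. Yamagata (2023). A robust approach to heteroscedasticity, error serial correlation and slope heterogeneity in linear models with interactive effects for large panel data. \emph{J. Bus. Econ. Stat.} 41.
\item Davidson, K. R. and S. J. Szarek (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 317--366.
\item Fern\'andez-Val, I., H. Freeman and M. Weidner (2021). Low-rank approximations of nonseparable panel models. \emph{Econometrics J.} 24, C40--C77.
\item Freeman, H. and D. Kristensen (2026a). Inference on linear regressions with two-way unobserved heterogeneity. arXiv:2605.06491.
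\item Freeman, H. and D. Kristensen (2026b). Identification and estimation in panel data models with nonparametric two-way fixed effects. arXiv:2608.27155.
\item Freeman, H. and M. Weidner (2023). Linear panel regressions with two-way unobserved heterogeneity. \emph{J. Econometrics} 237, 105498.
\item Greenaway-McGrevy, R., C. Han and D. Sul (2012). Asymptotic distribution of factor augmented estimators for panel regression. \emph{J. Econometrics} 169, 48--53.
\item Hachem, W., P. Loubaton, J. Najim and P. Vallet (2013). On bilinear forms based on the resolvent of large random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 36--63.
\item Ibragimov, I. A. and Yu. V. Linnik (1971). \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.
\item Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econ. Stat.} 28, 453--468.
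\item Juodis, A. and M. Weidner (2026). Factor-augmented panel regressions and variance-weighted treatment effects. arXiv:2604.18078.
\item Lata{\l}a, R. (2005). Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133, 1273--1282.
\item Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89, 2143--2188.
\item Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. \emph{Econometrica} 74, 967--1012.
\end{list}}

\appendix
\section*{Appendix}
\section{Proofs}

Throughout, $C$ denotes a constant that does not depend on $(n,T,R)$, and wpa1 means with probability approaching one. Define
\[
\kf A:=\nn{A_R}=\max\{\langle A,G\rangle:\rank G\le R,\ \nn G\le1\}.
\]
This is a norm. It is nondecreasing in $R$, is at most $\nn A$, and satisfies
\[
\|A\|_{(2R)}^2\le2\kf A^2\le\frac{2R\|A\|^2}{nT},\qquad \kf{D_1AD_2}\le\|D_1\|\,\|D_2\|\,\kf A .
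\]
We also use $A\widetilde A'=\widetilde A\widetilde A'$, $\widetilde A'A=\widetilde A'\widetilde A$ and $\nn{\widetilde A}^2=\nn A^2-\kf A^2$.

\subsection{Proofs for Section~\ref{ssec:cons}}

\begin{lemma}\label{lem:det}
If $A=H+W$ and $\rank G\le R$, then $\nn{A_R-G}$ and $\nn{\widetilde A-W}$ are both at most $3\kf W+3\nn{H-G}$.
\end{lemma}

\begin{proof}
Let $D=A_R-G$, which has rank at most $2R$. From $\nn{A-G-D}\le\nn{A-G}$ we get
\[
\nn D^2\le2\langle A-G,D\rangle\le2\|A-G\|_{(2R)}\nn D .
\]
Hence $\nn D\le2\sqrt2\kf W+2\nn{H-G}$. Finally, $\widetilde A-W=(H-G)-D$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let Assumption~\ref{as:1}(i)--(ii) hold, and let $F_{it}=f(U_i,V_t,\varepsilon_{it})$.
\begin{enumerate}[(a)]
\item If $f$ is integrable, then $(nT)^{-1}\sum_{i,t}F_{it}\to_P\EE F_{11}$.
\item If $f$ is square-integrable and depends only on $(u,v)$, then $\min_{\rank G\le J}\nn{F-G}\to_P0$ whenever $J\to\infty$.
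\item If $f$ is square-integrable, $\int f\,dP_\varepsilon=0$, and \eqref{eq:R} holds, then $\kf F\to_P0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite sums of products $a(u)b(v)e(\varepsilon)$ of bounded functions are dense in $L^1$ and $L^2$ of $P_U\otimes P_V\otimes P_\varepsilon$. Also, $\EE\nn F^2=\|f\|^2_{L^2}$. Part (b) follows because a sum of $J$ products $a(u)b(v)$ yields a matrix of rank at most $J$.

For (a) it suffices to consider one product. If $e$ is constant, apply the ergodic theorem to $U$ and to $V$. If $e$ has mean zero, then given $(U,V)$ the average has mean zero and variance $O(1/n)$.

For (c), the map $f\mapsto f-\int f\,dP_\varepsilon$ is a contraction in $L^2$, so we can approximate $f$ by sums of products in which $e$ has mean zero. The factors $a$ and $b$ multiply $F$ by bounded diagonal matrices. It therefore suffices to treat $F_{it}=e(\varepsilon_{it})$ with $|e|\le1$. Write $\Gamma=\Gamma_T(e)$ and $\kappa=\kappa_{T,R}(e)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\Gamma$, and let $\Pi$ project on its $R$ leading eigenvectors. Then $\EE\nn{F\Pi}^2=\kappa$.

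The rows $f_i$ of $F(I-\Pi)$ are independent and centered, with $\|f_i\|^2\le T$. For $i\ne j$,
\[
\EE(f_i'f_j)^2=\sum_{r>R}\lambda_r^2\le\lambda_R\tr\Gamma\le T^2\kappa/R .
\]
Split the Gram matrix $(f_i'f_j)$ into its diagonal and its off-diagonal part $O$. The sum of its $R$ largest eigenvalues is at most $RT+\sqrt R\|O\|_F$, and $\EE\sqrt R\|O\|_F\le nT\sqrt\kappa$. Since also $\kf F\ge\nn{F\Pi}$, we obtain
\begin{equation}\label{eq:sandwich}
\kappa\le\EE\kf F^2\le2\kappa+2R/n+2\sqrt\kappa .
\end{equation}
The right side tends to zero under \eqref{eq:R}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cons}]
By Lemma~\ref{lem:approx}(b) and (c) there are matrices $G_X$ and $G_E$, of rank at most $\underline R/2$, such that
\[
\Delta:=3\big(\|X^\perp\|_{(\overline R)}+\|E^\perp\|_{(\overline R)}+\nn{X^\parallel-G_X}+\nn{E^\parallel-G_E}\big)=o_P(1).
\]
For every $R\in[\underline R,\overline R]$ and every $A=E-\theta X$, Lemma~\ref{lem:det} gives
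\[
\nn{\widetilde X-X^\perp}\le\Delta,\qquad \nn{\widetilde A-(E^\perp-\theta X^\perp)}\le(1+|\theta|)\Delta .
\]
By Lemma~\ref{lem:approx}(a), $\bPC-\beta^*=\langle E,\widetilde X\rangle/\nn{\widetilde X}^2\to_P\EE(E_{it}X^\perp_{it})/c_X=0$. Similarly,
\[
Q(\beta^*+\theta)=\nn{\widetilde A}^2=\EE[(E^\perp_{it})^2]+c_X\theta^2+(1+\theta^2)\,o_P(1),
\]
uniformly in $\theta$ and $R$. So wpa1 the continuous function $Q$ has a minimizer, and all its minimizers converge to $\beta^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nec}]
Let $N=(\nu_{it})$. The singular values of a $k\times l$ standard Gaussian matrix with $k\le l$ lie in $[\sqrt l-\sqrt k-x,\ \sqrt l+\sqrt k+x]$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). It suffices to show inconsistency along a subsequence.

\step{Case 1: $R/m\ge\rho>0$ along a subsequence.}
We may assume $n\le T$, since otherwise we can transpose the construction. Let $p=\rho/5$ and $D=\operatorname{diag}(1\{U_i\le p\})$. Set $X=N+LDN$ and $Y=DX$, for a constant $L\ge36$. Then $h_X=h_E=0$ and
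\[
\beta^*=\frac{p(L+1)^2}{p(L+1)^2+1-p},
\]
which lies in $(1/2,1)$ for large $L$. Wpa1 we have $\rank D\le\min(R,n/4)$, $\|N\|\le3\sqrt T$, and $\|N'Dw\|\ge\sqrt T\|Dw\|/3$ for all $w\in\mathbb R^n$.

Let $w_r$ be the $r$th left singular vector of $X$, with $r>R$. Since $\rank(DN)\le R$, we have $\|X'w_r\|=s_r(X)\le\|N\|$. Thus $L\|N'Dw_r\|\le2\|N\|$, and so $\|Dw_r\|\le18/L\le1/2$. It follows that
\[
\bPC=\frac{\sum_{r>R}s_r(X)^2\|Dw_r\|^2}{\sum_{r>R}s_r(X)^2}\le\frac14 .
\]
Next, $Q(0)=0$ because $\rank Y\le R$. For $\beta\notin\{0,1\}$ the matrix $Y-\beta X=(D-\beta I)X$ has rank $n>R$, so $Q(\beta)>0$. Hence $\bIFE\in\{0,1\}$ wpa1, and neither estimator is consistent.

\step{Case 2: $R/m\to0$.}
We take $X=F+N$ and $Y=F$, where $F$ has bounded entries and is independent of $N$. Let $q=\nn{\widetilde F}^2$. We have $\kf N=o_P(1)$, $\langle F,N\rangle=o_P(1)$ and $\nn N\to_P1$. Therefore
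\begin{gather*}
Q(\beta)=(1-\beta)^2q+\beta^2+(1+\beta^2)\,o_P(1),\qquad \nn{\widetilde X}^2=q+1+o_P(1),\\
\langle Y,\widetilde X\rangle=\nn{\widetilde X}^2-\langle N,X\rangle+\langle N,X_R\rangle=q+o_P(1).
\end{gather*}
So both estimators equal $q/(1+q)+o_P(1)$.

If $R\le R_0$ along a subsequence, take $F_{it}=2\sum_{r=1}^{R_0+1}\cos(\pi rU_i)\cos(\pi rV_t)$. Then $\beta^*=0$, whereas $q\ge1+o_P(1)$.

Otherwise $\kappa_{T,R}(e)\not\to0$ for some $e$. Let $\bar e(\xi)=\EE e(\xi,\nu_{11})$. Then $\Gamma_T(e)-\Gamma_T(\bar e)$ is a fixed multiple of the identity, so $\kappa_{T,R}(\bar e)\not\to0$. Take $F_{it}=\bar e(\xi_{it})$, with variance $\sigma^2$. Then $\beta^*=\sigma^2/(1+\sigma^2)$ and $q=\sigma^2-\kf F^2+o_P(1)$. The variable $\kf F^2$ is bounded, so by \eqref{eq:sandwich} it does not tend to zero in probability.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:spec}]
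(a) If there is a spectral density $f$, splitting it at level $L$ gives $\kappa_{T,R}(e)\le2\pi LR/T+\int_{f>L}f$. This proves sufficiency.

Otherwise the spectral measure gives mass $c>0$ to a compact Lebesgue-null set $\mathcal K$. Let $\Pi$ project $\mathbb C^T$ on the Fourier vectors whose frequencies $2\pi j/T$ are within $T^{-1/2}$ of $\mathcal K$. Its rank $R$ is $o(T)$. The unit vector $T^{-1/2}(e^{\mathrm itx})_{t\le T}$ has squared inner product at most $\pi^2/(Td)^2$ with a Fourier vector whose frequency is at distance $d$ from $x$. For $x\in\mathcal K$, its squared distance from the range of $\Pi$ is therefore $O(T^{-1/2})$. Hence $\kappa_{T,R}(e)\ge\tr(\Pi\Gamma_T(e))/T\ge c-o(1)$.

(b) In both cases $\EE[e(\varepsilon_{10})\mid\varepsilon_{1t},\,t\le-k]\to0$ in $L^2$ as $k\to\infty$. This follows from the covariance inequality for $\alpha$-mixing in the first case, and from Kolmogorov's zero--one law in the second. The Wold decomposition of $e(\varepsilon_{1t})$ then has no deterministic part, so a spectral density exists.
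\end{proof}

\subsection{Proofs for Sections~\ref{ssec:clt} and \ref{ssec:inf}}

Assumptions~\ref{as:1} and \ref{as:2} are in force. They imply \eqref{eq:R}, by Proposition~\ref{prop:spec}.

\begin{lemma}\label{lem:noise}
Let $W$ be a fixed linear combination of $X^\perp$ and $E^\perp$, with rows $w_i$. Let $\EE_*$ denote expectation given $(U,V)$, and let $\Sigma_i=\EE_*(w_iw_i')$. Uniformly in $(U,V)$ and $i$,
\[
\EE_*\|W\|\le C\sqrt M,\qquad\|\Sigma_i\|\le C,\qquad
\sup_{A\in\mathbb C^{T\times T},\,\|A\|\le1}\EE_*|w_i'Aw_i-\tr(A\Sigma_i)|^2=o(T^2).
\]
\end{lemma}

\begin{proof}
Let $W^{[k]}_{it}=\EE_*(W_{it}\mid\eta_{it},\dots,\eta_{i,t-k})$, and write
\[
W=W^{[1]}+\sum_{k=1,2,4,\dots}\big(W^{[2k]}-W^{[k]}\big).
\]
The term with index $k$ has centered entries with $L^4$ norm at most $C\delta_k$. Splitting its columns by residue modulo $2k+1$ gives $2k+1$ matrices with independent entries. Lata{\l}a (2005, Theorem~2) shows that a matrix with independent centered entries satisfies
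\[
\EE\|A\|\le C\Big[\max_i\Big(\sum_t\EE A_{it}^2\Big)^{1/2}+\max_t\Big(\sum_i\EE A_{it}^2\Big)^{1/2}+\Big(\sum_{i,t}\EE A_{it}^4\Big)^{1/4}\Big].
\]
So this term contributes at most $Ck\delta_k\sqrt M$ to $\EE_*\|W\|$. The same splitting shows that it contributes at most $Ck\delta_k$ to $\|\Sigma_i\|^{1/2}$. The dyadic sum of $k\delta_k$ is finite, and $W^{[1]}$ is treated in the same way. This proves the first two claims.

Replacing $W$ by $W^{[k]}$ changes $w_i'Aw_i$ by at most $C\delta_kT$ in $L^2$. For $W^{[k]}$, expand the variance of the quadratic form into covariances and fourth cumulants. The covariance terms are at most $C\|A\|_F^2\le CT$. The cumulants are bounded, and they vanish unless all four indices are within $3k$ of one another. So the variance is $O(T)$ for fixed $k$. Now let $k\to\infty$.
\end{proof}

For $\phi\in L^2(P_U)$ and $\psi\in L^2(P_V)$, put
\[
a_\phi=n^{-1/2}(\phi(U_i))_{i\le n},\qquad b_\psi=T^{-1/2}(\psi(V_t))_{t\le T}.
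\]
Let $A$ be $X$ or $E$, let $\sum_r\sigma_r\phi_r\psi_r$ be its kernel $h$, and write $a_r=a_{\phi_r}$ and $b_r=b_{\psi_r}$. The kernel is bounded, and hence so is each $\phi_r$ and each $\psi_r$. For almost every $V$,
\begin{equation}\label{eq:strong}
\EE\Big(\Big\|\frac{Ab_r}{\sqrt{nT}}-\sigma_ra_r\Big\|^2\,\Big|\,V\Big)\to0,\qquad
\EE\Big(\Big\|\frac{A'a_r}{\sqrt{nT}}-\sigma_rb_r\Big\|^2\,\Big|\,V\Big)\to0 .
\end{equation}
The first limit follows from Lemma~\ref{lem:noise} and the ergodic theorem for $h(u,V_t)\psi_r(V_t)$, integrated over $u$. In the second, the vector is centered and its entries have variance $O(1/(nT))$.

The next lemma says that the estimated loadings, including those that only fit noise, are asymptotically orthogonal to any fixed function outside the true loading space.

\begin{lemma}[\bf Delocalization]\label{lem:deloc}
Let $n/T\to c\in(0,\infty)$, and let $P$ project on the $R$ leading left singular vectors of $X$. If $\phi\perp\mathcal U_X$, then $\|Pa_\phi\|=o_P(1)$.
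\end{lemma}

\begin{proof}
Write $a=a_\phi$, $W=X^\perp$ and $K=XX'/T$. Let $x_i=h_i+w_i$ be the rows of $X=X^\parallel+W$. All probabilities in this proof are conditional on $V$, so the pairs $(U_i,x_i)$ are i.i.d. For almost every $V$, \eqref{eq:strong} holds, as do the following two facts.
\begin{enumerate}[(V1)]
\item $h_X(\cdot,V_t)\in\mathcal U_X$ for all $t$. Hence $\EE[\chi(U_1)x_1]=0$ whenever $\chi\perp\mathcal U_X$.
\item $\EE\nn F^2\to\|f\|^2_{L^2}$ for $F_{it}=f(U_i,V_t,\varepsilon_{it})$ and every $f$ in a given countable subset of $L^2$. This is the ergodic theorem.
\end{enumerate}
We apply (V2) to $X^\perp_{it}$, to the tails of the expansion of $h_X$, and to the errors in a sequence of approximations of $X^\perp_{it}$ by finite sums of bounded products. Fix such a $V$. It suffices to show that every subsequence has a further subsequence along which $\EE\|Pa\|^2\to0$.

\step{Step 1: limiting spectral measures.}
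Define measures on $[0,\infty)$ by
\[
\int f\,d\mu_n=\frac1n\EE\tr f(K),\qquad \int f\,d\mu_{\phi,n}=\EE[a'f(K)a].
\]
Their first moments are bounded, the second because (V1) gives $\EE\|X'a\|^2\le CT$. Along a subsequence they converge weakly to limits $\mu$ and $\mu_\phi$.

Replacing one row of $X$ changes the empirical distribution function of the eigenvalues of $K$ by at most $2/n$. By the Efron--Stein inequality, this distribution converges to $\mu$ in probability. By (V2), $X-W$ is a matrix of fixed rank plus a matrix with arbitrarily small norm $\nn\cdot$. So the eigenvalue distribution of $WW'/T$ also converges to $\mu$. Since $\|W\|^2/T=O_P(1)$ and $\nn W^2\to_Pc_X>0$, the support of $\mu$ has a maximum $\tau\in(0,\infty)$.

Because $R=o(n)$, for each $\epsilon>0$ the $R$ leading eigenvalues of $K$ exceed $\tau-\epsilon$ wpa1. Thus $\limsup\EE\|Pa\|^2\le\mu_\phi([\tau-\epsilon,\infty))$. It remains to prove that $\mu_\phi([\tau,\infty))=0$.

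\step{Step 2: $\mu$ has no atom at $\tau$.}
Suppose that $\mu(\{\tau\})=2\delta>0$, and let $0<\epsilon<\tau/2$. Write $S=W'W/T=S_1+S_2$, where $S_2$ is the contribution of the first $\lfloor\delta n\rfloor$ rows. Let $\Pi_1$ be the spectral projector of $S_1$ for $[\tau-\epsilon,\infty)$. By interlacing, $(\delta-o_P(1))n\le\tr\Pi_1\le n$.

Only $o_P(n)$ eigenvalues of $S$ exceed $\tau+\epsilon$, and $\|S\|=O_P(1)$. Therefore
\[
\tr(\Pi_1S_2)=\tr(\Pi_1S)-\tr(\Pi_1S_1)\le2\epsilon n+o_P(n).
\]
We may take expectations, because $\tr(\Pi_1S_2)/n\le\nn W^2$ is bounded in $L^2$. Since $\Pi_1$ and $S_2$ are independent, this gives $\EE\tr(\Pi_1\bar\Sigma)\le2\epsilon T/\delta+o(T)$, where $\bar\Sigma=\EE(w_1w_1')$.

Let $\Pi_0$ be the spectral projector of $\bar\Sigma$ for $[0,\sqrt\epsilon]$. In the positive semidefinite order, $I\le\Pi_0+\bar\Sigma/\sqrt\epsilon$ and $\Pi_1\le2S/\tau$. Also $\EE\tr(\Pi_0S)\le n\sqrt\epsilon$. Hence
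\[
\delta\le\liminf\frac{\EE\tr\Pi_1}{n}\le\frac{2\sqrt\epsilon}{\tau}+\frac{2\sqrt\epsilon}{c\,\delta},
\]
which is false for small $\epsilon$.

\step{Step 3: an identity for the Stieltjes transform of $\mu_\phi$.}
Fix $z=\lambda+\mathrm iy$ with $y>0$. Constants may now depend on $z$. Let $X_-$ be $X$ without its first row, and put
\[
\mathcal G=(K-z)^{-1},\qquad\mathcal H=(X_-'X_-/T-z)^{-1},\qquad p_1=\sqrt n\,(\mathcal Ga)_1 .
\]
The Schur complement formula gives
\[
1/\mathcal G_{11}=-z\,(1+x_1'\mathcal Hx_1/T),\qquad p_1/\mathcal G_{11}=\phi(U_1)-x_1'd .
\]
Here $d=X_-'(X_-X_-'/T-z)^{-1}(\phi(U_i))_{i\ge2}/T$ is square-integrable and independent of $(U_1,x_1)$. By (V1), for every complex-valued $\chi\perp\mathcal U_X$,
\begin{equation}\label{eq:exact}
\EE\big[\chi(U_1)\,p_1/\mathcal G_{11}\big]=\int\chi\phi\,dP_U .
\end{equation}

We next replace $1/\mathcal G_{11}$ by a function of $U_1$. The norms $\|\mathcal GX\|$ and $\|\mathcal HX_-'\|$ are at most $C\sqrt T$. So \eqref{eq:strong}, applied to $X$ and to $X_-$, implies
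\begin{equation}\label{eq:kill}
\EE\|\mathcal Ga_r\|^2\to0,\qquad\EE\|\mathcal Hb_r\|^2\to0\qquad\text{for each }r .
\end{equation}
Truncating the expansion of $h_X$ and using (V2) then gives $\EE\|\mathcal Hh_1\|^2/T\to0$. Thus $h_1$ can be dropped from $x_1'\mathcal Hx_1/T$.

By Lemma~\ref{lem:noise}, $w_1'\mathcal Hw_1/T$ can be replaced by $\tr(\Sigma_1\mathcal H)/T$. Changing one row of $X_-$ changes $\mathcal H$ by a matrix of rank at most two, and so it changes $\tr(\Sigma_1\mathcal H)/T$ by $O(1/T)$. By the Efron--Stein inequality, $\mathcal H$ can then be replaced by $\EE\mathcal H$. Define
\[
\ell_n(u)=-z\big(1+\EE[w_1'(\EE\mathcal H)w_1\mid U_1=u]/T\big).
\]
These three replacements show that $\EE(|1/\mathcal G_{11}-\ell_n(U_1)|^2\mid U_1)$ is uniformly bounded and tends to zero in $L^1$.

The functions $\ell_n$ are uniformly bounded, and they are relatively compact in $L^1(P_U)$. Indeed, if $X_{it}^\perp$ were a finite sum of bounded products, they would form a bounded sequence in a fixed finite-dimensional space. By (V2) and $\|\EE\mathcal H\|\le1/y$, such sums approximate $\ell_n$ arbitrarily well for all large $n$. Moreover, $\EE|p_1|^2=\EE\|\mathcal Ga\|^2\le C$ by exchangeability.

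So along a further subsequence $\ell_n\to\ell$ almost everywhere, and $\EE(p_1\mid U_1=\cdot)$ converges weakly in $L^2(P_U)$ to a function $p$. Since $|\mathcal G_{11}|\le1/y$, the function $\gamma=1/\ell$ is bounded and $\mathcal G_{11}-\gamma(U_1)\to_P0$.

By exchangeability, $\int\phi_r\,p\,dP_U=\lim\EE(a_r'\mathcal Ga)$, which is zero by \eqref{eq:kill}. Hence $p\perp\mathcal U_X$. In the same way,
\[
\int\phi\,p\,dP_U=\lim\EE(a'\mathcal Ga)=\int\frac{d\mu_\phi(x)}{x-z}=:s(z).
\]
Take $\chi=\bar p$ in \eqref{eq:exact}. By the Cauchy--Schwarz inequality and dominated convergence, the left side tends to $\int|p|^2\ell\,dP_U$. Taking complex conjugates gives
\begin{equation}\label{eq:key}
s(z)=\int\phi\,p\,dP_U=\int\frac{|p|^2}{|\gamma|^2}\,\gamma\,dP_U .
\end{equation}

\step{Step 4: $\mu_\phi$ has no mass on $[\tau,\infty)$.}
Let $\lambda\ge\tau$. The entry $\mathcal G_{11}$ is the Stieltjes transform of a random probability measure whose mean is $\mu_n$. The mass that this measure puts above $\tau+\epsilon$ tends to zero in probability. Hence $\int\gamma\,dP_U=\int(x-z)^{-1}d\mu(x)$, and almost every value of $\gamma$ lies in the closed convex hull of $\{(x-z)^{-1}:0\le x\le\tau\}$. In particular, $|\gamma|\le1/|\tau-z|$, and $\gamma$ takes values in the convex cone
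\[
\mathcal C=\{w\in\mathbb C:\ \re w\le0\le\im w,\ \ (\lambda-\tau)\im w\le-y\re w\}.
\]
By \eqref{eq:key}, $s(z)\in\mathcal C$.

A function $f$ with values in a quadrant satisfies $\int|f|\le\sqrt2\,|\int f|$. Both expressions in \eqref{eq:key} and the Cauchy--Schwarz inequality therefore give
\[
|s(z)|^2\le\int\phi^2|\gamma|\,dP_U\int\frac{|p|^2}{|\gamma|}\,dP_U\le\sqrt2\,|s(z)|\int\phi^2|\gamma|\,dP_U .
\]
Thus $|s(z)|\le\sqrt2\int\phi^2|\gamma|\,dP_U$.

For $\lambda>\tau$ it follows that $\im s(z)\le\sqrt2\,y\,\|\phi\|_{L^2}^2/(\lambda-\tau)^2$. By Stieltjes inversion, $\mu_\phi((\tau,\infty))=0$. For $\lambda=\tau$ we have $y|\gamma|\le1$, and as $y\downarrow0$,
\[
\int y|\gamma|\,dP_U\le\sqrt2\,y\,\Big|\int\frac{d\mu(x)}{x-z}\Big|\to\sqrt2\,\mu(\{\tau\})=0
\]
by Step~2. Hence $\mu_\phi(\{\tau\})\le y|s(z)|\le\sqrt2\int\phi^2\,y|\gamma|\,dP_U\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:clt}]
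\step{Step 1: residual matrices.}
Let $G_X$ and $G_E$ be obtained by truncating the expansions of $h_X$ and $h_E$ after $\lfloor R/4\rfloor$ terms. Let $A$ be either $X$ or $E-\theta X$ with $|\theta|\le1$. Let $A^\parallel$, $A^\perp$ and $G$ be the corresponding linear combinations. All bounds in this step are uniform in $\theta$.

We have $\rank G\le R/2$, and Assumption~\ref{as:2}(iv) gives $\nn{A^\parallel-G}=O_P(\sqrt{R/m})$. By Weyl's inequality and Lemma~\ref{lem:noise},
\begin{equation}\label{eq:op}
\|\widetilde A\|=s_{R+1}(A)\le\|A^\perp\|+\sqrt{2nT/R}\,\nn{A^\parallel-G}=O_P(\sqrt M).
\end{equation}
Let $W$ be $X^\perp$ or $E^\perp$. Then $\|W\|_{(2R)}=O_P(\sqrt{R/m})$, so Lemma~\ref{lem:det} gives $\nn{A_R-G}=O_P(\sqrt{R/m})$. Hence $\langle W,A_R-G\rangle=O_P(R/m)$. Given $(U,V)$, the terms $\langle W,X^\parallel-G_X\rangle$ and $\langle W,E^\parallel-G_E\rangle$ are centered, and by Lemma~\ref{lem:noise} their variances are $o_P(1/(nT))$. Since $R=o(\sqrt m)$,
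\begin{equation}\label{eq:lin}
\langle W,\widetilde A\rangle=\langle W,A^\perp\rangle+\langle W,A^\parallel-G\rangle-\langle W,A_R-G\rangle=\langle W,A^\perp\rangle+o_P(m^{-1/2}).
\end{equation}

\step{Step 2: the leading term.}
Given $(U,V)$, the variable $\langle X^\perp,E^\perp\rangle$ has mean $(nT)^{-1}\sum_{i,t}\zeta(U_i,V_t)$. Its conditional variance is $o(1/n)$, by independence of the rows and Lemma~\ref{lem:noise} applied to $X^\perp\pm E^\perp$. The function $\zeta$ is bounded and has mean zero. The average of $\zeta-\zeta_1-\zeta_2$ has variance $O(1/(nT))$, because different units contribute uncorrelated terms and $V$ is mixing. Thus
\[
\langle X^\perp,E^\perp\rangle=c_XS_{nT}+o_P(m^{-1/2}),\qquad S_{nT}=O_P(m^{-1/2}).
\]
The two sums in $S_{nT}$ are independent. Part (c) follows from the central limit theorems for i.i.d.\ variables and for bounded stationary sequences with summable $\alpha$-mixing coefficients (Ibragimov and Linnik, 1971, Theorem 18.5.4).

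\step{Step 3: estimating equations.}
By \eqref{eq:lin},
\begin{equation}\label{eq:pc}
\nn{\widetilde X}^2\,(\bPC-\beta^*)=c_XS_{nT}+\langle E^\parallel,\widetilde X\rangle+o_P(m^{-1/2}).
\end{equation}
For IFE, let $\widehat\theta=\bIFE-\beta^*$, which is $o_P(1)$ by Theorem~\ref{thm:cons}, and let $A=E-\widehat\theta X$. Since $\widehat\theta$ minimizes $\nn{E-\theta X-A_R}$ over $\theta$, we have $\langle X,\widetilde A\rangle=0$. So \eqref{eq:lin} gives
\begin{equation}\label{eq:ife}
\nn{X^\perp}^2\,\widehat\theta=c_XS_{nT}+\langle X^\parallel,\widetilde A\rangle+o_P(m^{-1/2}).
\end{equation}
The two factors on the left converge to $c_X$.

For $H\in\{X^\parallel,E^\parallel\}$ and any matrix $D$, the expansion of the kernel of $H$ gives
\begin{equation}\label{eq:nuc}
\sqrt m\,\langle H,D\rangle=\sum_r\sigma_r\,\frac{a_r'Db_r}{\sqrt M},\qquad
\EE\sum_{r>J}\sigma_r\|a_r\|\,\|b_r\|\le\sum_{r>J}\sigma_r .
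\end{equation}
By \eqref{eq:op} and Assumption~\ref{as:2}(iii), the remaining inner products in \eqref{eq:pc} and \eqref{eq:ife} are $O_P(m^{-1/2})$. This proves the first claim of (b). It also shows that those inner products are $o_P(m^{-1/2})$ as soon as each fixed term of the series in \eqref{eq:nuc} is $o_P(1)$.

\step{Step 4: directions in the factor spaces.}
Let $(A,h)$ be $(X,h_X)$ or $(E-\widehat\theta X,h_E)$, and let $\sigma_r,a_r,b_r$ refer to $h$. By \eqref{eq:strong} and $\widehat\theta=o_P(1)$, we have $\|\sigma_ra_r-Ab_r/\sqrt{nT}\|=o_P(1)$. Since $\widetilde A'A=\widetilde A'\widetilde A$,
\[
\sigma_r\|\widetilde A'a_r\|\le\frac{\|\widetilde A\|^2\,\|b_r\|}{\sqrt{nT}}+\|\widetilde A\|\,o_P(1)=o_P(\sqrt M).
\]
Using \eqref{eq:op} and $\EE\|a_\phi\|^2=\|\phi\|_{L^2}^2$, we extend this to $\|\widetilde A'a_\phi\|=o_P(\sqrt M)$ for every $\phi$ in the closed span of the $\phi_r$. Symmetrically, $\|\widetilde Ab_\psi\|=o_P(\sqrt M)$ for every $\psi$ in the closed span of the $\psi_r$. Under the spanning condition, one of these two bounds applies to every term of \eqref{eq:nuc} with $H=X^\parallel$ and $D=\widetilde A$. This completes (b).

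\step{Step 5: the remaining directions.}
For (a) we need $a_\phi'\widetilde Xb_\psi=o_P(\sqrt M)$ for arbitrary fixed $\phi$ and $\psi$. By Step~4 we may assume that $\phi\perp\mathcal U_X$ and $\psi\perp\mathcal V_X$. Let $x_i$ be the $i$th row of $X$.

Given $V$, the vectors $\phi(U_i)x_i$ are i.i.d.\ and centered. For almost every $u$, the series $h_X(u,V_t)\psi(V_t)$ is centered, so $\rho$-mixing and Lemma~\ref{lem:noise} give $\EE[(x_1'b_\psi)^2\mid U_1]\le C$. Consequently,
\[
\EE\|X'a_\phi\|^2\le CT,\qquad\EE\|Xb_\psi\|^2\le Cn,\qquad\EE(a_\phi'Xb_\psi)^2\le C .
\]
By passing to subsequences, we may assume that either $m/M\to0$ or $n/T\to c\in(0,\infty)$. In the first case we use that $\widetilde X$ is obtained from $X$ by a projection on either side:
\[
|a_\phi'\widetilde Xb_\psi|\le\min\big\{\|X'a_\phi\|\,\|b_\psi\|,\ \|a_\phi\|\,\|Xb_\psi\|\big\}=O_P(\sqrt m)=o_P(\sqrt M).
\]
In the second case, Lemma~\ref{lem:deloc} gives
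\[
|a_\phi'\widetilde Xb_\psi|\le|a_\phi'Xb_\psi|+\|Pa_\phi\|\,\|Xb_\psi\|=o_P(\sqrt M).
\]
Together with \eqref{eq:pc}, this proves (a).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:ife}]
Here $h_X=1$, $h_E=0$, $c_X=1$ and $\zeta(u,v)=u$. Theorem~\ref{thm:clt} gives the claim for PC and shows that $\sqrt n\,\bIFE$ is tight. Let $Z_n=n^{-1/2}\sum_iU_i$. Uniformly for $\vartheta$ in compact sets,
\[
n\big(\nn{Y-\vartheta X/\sqrt n}^2-\nn Y^2\big)=-2\vartheta Z_n+2\vartheta^2+o_P(1).
\]

Let $\iota=n^{-1/2}(1,\dots,1)'$ and $D_\vartheta=Y/\sqrt n-\vartheta\iota\iota'$. The matrix $(Y-\vartheta X/\sqrt n)/\sqrt n$ differs from $D_\vartheta$ by $O_P(n^{-1/2})$ in spectral norm. Since $R=o(\sqrt n)$,
\[
n\kf{Y-\vartheta X/\sqrt n}^2=\sum_{r\le R}s_r(D_\vartheta)^2+o_P(1).
\]
The entries of $Y$ are i.i.d.\ standard normal. So $s_1(D_0)$ and $s_{R+1}(D_0)$ both tend to $2$, by the Gaussian bound used above and the Marchenko--Pastur law. Interlacing for a rank-one perturbation gives
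\[
\Big|\sum_{r=2}^R\big[s_r(D_\vartheta)^2-s_r(D_0)^2\big]\Big|\le s_1(D_0)^2-s_{R+1}(D_0)^2=o_P(1).
\]
By Benaych-Georges and Nadakuditi (2012), $s_1(D_\vartheta)$ converges in probability to $2$ if $|\vartheta|\le1$, and to $|\vartheta|+1/|\vartheta|$ otherwise. The convergence is locally uniform because $s_1(D_\vartheta)$ is $1$-Lipschitz in $\vartheta$. Subtracting the two expansions gives, locally uniformly,
\[
n\big[Q(\vartheta/\sqrt n)-Q(0)\big]=\vartheta^2-2\vartheta Z_n+\pi(\vartheta)+o_P(1).
\]

The minimum over $\vartheta$ of $\vartheta^2-2\vartheta Z+\pi(\vartheta)$ is concave in $Z$. It is therefore differentiable at almost every $Z$, and at such points the minimizer is unique. The argmin theorem gives the stated limit. Since $0\le\pi\le2$, the minimizer is within $\sqrt2$ of $Z$, so it is unbounded. On $1<|\vartheta|<3^{1/4}$ the objective has second derivative $2-6\vartheta^{-4}<0$, so no minimizer lies there.
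\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:ci}]
Theorem~\ref{thm:clt} applies to each of the $B$ subpanels. The unit sums in the $B$ expansions are independent of each other and of the time sums. Deleting $\lfloor\sqrt T\rfloor$ periods from the end of each block changes the time sums by $o_P(m^{-1/2})$, and by mixing it makes them asymptotically independent. So the variables $\sqrt m(\widehat\beta_j-\beta^*)$ converge jointly to independent $N(0,B\omega^2)$ variables. The continuous mapping theorem completes the proof.
\end{proof}

\end{document}
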